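# The Optimal Regret of Online Resource Allocation, for Every Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dual-based PID controllers have regret $O(\sqrt T)$ in online resource allocation. Smaller regret is known for particular classes of distributions, each with its own assumptions. We determine the optimal regret for every distribution with bounded shadow prices, up to a factor polynomial in the number of resources and $\log T$. For a known distribution, it is given by the Jensen gap of the dual function at the hindsight price. For an unknown distribution, one algorithm attains the local minimax regret at all distributions simultaneously. With one resource, a constant-memory controller that sees only its own spend matches the dynamic program that knows the distribution. With two resources, no learning algorithm can always do so.

## 1. Introduction

### 1.1 The problem

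There are $m$ resources, a budget $B\in\mathbb R^m_+$ and $T$ periods. Each period brings a request, drawn independently from a distribution $P$. A request is a compact menu $A\subset[0,1]\times[0,1]^m$ of reward–consumption pairs $(r,b)$ that contains $(0,0)$. A policy sees the menu and picks an action, and its total consumption may not exceed $B$. The regret $\mathrm{Reg}(\mathcal A;P,T,B)$ of a policy $\mathcal A$ is the expected hindsight optimum minus its expected reward.

This is the model of Balseiro, Lu, Mirrokni and Sivan [1]. We add one assumption, which bounds shadow prices by a known $\bar\mu\ge1$.

**(A)** For every $(r,b)\in A$ and every resource $j$, there is $(r',b')\in A$ with $b'_j=0$, $b'\le b$ and $r'\ge r-\bar\mu b_j$.

The null action verifies (A) whenever nonzero consumptions are at least $1/\bar\mu$. This covers finitely many types with finite menus, auctions with a reserve price, and the models of [9, 12]. Dividing rewards by $\bar\mu$, we take $\bar\mu=1$. We assume nothing else about $P$.

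### 1.2 The best previous results

PID controllers attain regret $O(\sqrt T)$ [1], which is the worst-case rate [2]. Better rates are known class by class.

- **Finitely many types.** The regret is $O(1)$ [2, 3, 4]. Li and Zhang [5] attain this with a first-order policy that does not know $P$.
- **Continuous, nondegenerate instances.** The regret is logarithmic [6, 7]. Lyu [8] attains this with a first-order learning policy.
- **Continuous, degenerate instances with known $P$.** Jiang, Ma and Zhang [9] obtain $O(\log^2T)$ for finitely many consumption vectors and densities bounded below. When mass accumulates with exponent $\mathfrak p$, the rate is $T^{1/2-1/(2\mathfrak p)}$ up to logarithms. This was shown by Besbes, Kanoria and Kumar [10] for the multisecretary problem, by Chen and Wang [11] for gap-free online linear programs, and by Zhang [12] for random sizes.
- **One historical sample path.** Polylogarithmic regret is possible under regularity conditions [13, 14].

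Besbes, Kanoria and Kumar ask how regret scales as a function of the distribution, and whether one algorithm is near-optimal regardless of the distribution's features. Their RAMS policy knows $P$, and it inherits guarantees from reference policies that satisfy certain conditions. To my knowledge, no earlier work identifies the optimal regret of an arbitrary distribution, or gives a learning algorithm that attains it.

### 1.3 New results

Let $L=8m\log(2mT)$. Write $X\lesssim Y$ if $X\le L^CY$ for an absolute constant $C$. Write $\tilde O(Y)$ for a quantity of norm $\lesssim Y$. **The hidden factor never depends on $P$ or $B$.**

Let $\mathcal N(P)=\{Q:\frac12\le dQ/dP\le\frac32\}$. Our two benchmarks are
$$R_{\rm known}(P,T)=\max_{n\le T}\ \sup_{B\ge0}\ \inf_{\mathcal A}\ \mathrm{Reg}(\mathcal A;P,n,B),$$
$$R_{\rm loc}(P,T)=\max_{n\le T}\ \sup_{B\ge0}\ \inf_{\mathcal A}\ \sup_{Q\in\mathcal N(P)}\mathrm{Reg}(\mathcal A;Q,n,B).$$
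The first is the regret of the optimal dynamic program. The second is the regret of the best policy that is told the distribution up to a bounded reweighting. Both are uniform over budgets, as in [2, 4, 12].

For a price $\mu\in K=[0,1]^m$ and any $B\in\mathbb R^m$, define
$$\varphi_A(\mu)=\max_{(r,b)\in A}(r-\mu\cdot b),\qquad D=\mathbb E_P\varphi_A,\qquad F(\mu)=\sum_{i=1}^n\varphi_{A_i}(\mu)+\mu\cdot B.$$
The *hindsight price* $\mu_{n,B}$ is obtained by drawing $n$ requests and then drawing a point of $K$ with density proportional to $e^{-F/m}$. It is a smoothed dual solution of the hindsight problem. Put
$$J_n=\sup_{B\in\mathbb R^m}\big[\mathbb E D(\mu_{n,B})-D(\mathbb E\mu_{n,B})\big].$$

**Theorem 1 (the optimal regret).** For every $P$,
$$1+R_{\rm known}(P,T)\ \lesssim\ 1+\max_{n\le T}nJ_n\ \lesssim\ 1+R_{\rm known}(P,T).$$
The bound is attained by posting the mean hindsight price of the remaining problem in each period.

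**Theorem 2 (one algorithm for all distributions).** There is an algorithm, given only $m,T,B$, whose regret is $\lesssim1+R_{\rm loc}(P,T)$ for every $P$ and $B$. For fixed $m$ and finite menus it runs in polynomial time.

**Theorem 3 (budget pacing).** For $m=1$, there is a controller whose regret is $\lesssim 1+R_{\rm known}(P,T)$ for every $P$ and $B$. It posts prices, observes only the resulting spend, stores $O(1)$ numbers, and uses $O(1)$ operations per period.

**Theorem 4 (the cost of learning).** For $m=2$ and all large $T$, there are a budget and two distributions $Q_\pm$ on four requests such that $R_{\rm known}(Q_\pm,T)\lesssim T^{1/6}$, yet every policy has regret $\gtrsim T^{1/4}$ under one of them.

So $R_{\rm loc}$ cannot be replaced by $R_{\rm known}$ in Theorem 2.

For explicit rates, suppose requests are accepted or rejected. A request of type $i\le d$ has a random reward $r$ and a random size $\beta$, and consumes $\beta a_i$ for a fixed vector $a_i$. Let $v_i$ be the nonincreasing quantile function of $r/\beta$ under the measure $\beta\,\mathbf 1\{\text{type }i\}\,dP$.

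**Corollary 5.** If each $v_i$ is $\alpha$-Hölder on each of finitely many pieces, with $0<\alpha\le1$, then the algorithm of Theorem 2 has regret $O_P(T^{(1-\alpha)/2}\log^CT)$, uniformly in $B$.

Up to logarithms, this gives the rates of [9, 12] and the clustered-distribution rates of [10], without knowledge of $P$ or $\alpha$. It allows atoms, gaps, random sizes and degeneracy together.

The results have three limitations. The powers of $L$ are large. The comparison is with the benchmark's worst budget and horizon, not budget by budget. The running time in Theorem 2 is exponential in $m$.

## 2. Preliminaries

We may assume that $L$ exceeds any given absolute constant, since otherwise $m$ and $T$ are bounded. Note that $L\ge5m$. Throughout, $Z$ is a standard Gaussian vector in $\mathbb R^m$.

Let $\mathcal G=\{0,T^{-2},2T^{-2},\dots,1\}^m$. Then $6m^2|\mathcal G|^2e^{-L}\le1/T$.

We use Bernstein's inequality in the following form. Take the average of $n$ i.i.d. variables with range $c$ and variance $\sigma^2$. It deviates from its mean in a given direction by more than $\sigma\sqrt{2L/n}+cL/n$ with probability at most $e^{-L}$. For variables in $[0,c]$, outside these two events, the mean and the average are each at most twice the other plus $4cL/n$.

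### Losses and rules

The *loss* of an action $(r,b)$ at price $\mu$ is
$$\ell(\mu)=\varphi_A(\mu)-r+\mu\cdot b\in[0,m+1].$$
It is convex in $\mu$ and 1-Lipschitz for the $\ell_1$ norm.

A *rule* maps each menu $A$ to a point of its convex hull. It is implemented by sampling an action with that mean. Let $\mathcal P$ be the closure of the set of mean points $p=(r_p,b_p)$ of rules under $P$. This set is compact and convex. The expected loss of $p$ is
$$H_p(\mu)=D(\mu)-r_p+\mu\cdot b_p\ge0.$$
Since $\max_p(r_p-\nu\cdot b_p)=D(\nu)$, every random price $\mu$ satisfies
$$\min_{p\in\mathcal P}\mathbb EH_p(\mu)=\mathbb ED(\mu)-D(\mathbb E\mu).\tag{1}$$
The minimum is attained by responding optimally to $\mathbb E\mu$. Finally, define
$$\mathcal E_Q(p,n,B)=\mathbb E_QH_p(\mu_{n,B}).$$
Here the $n$ requests are drawn from $Q$, while $H_p$ is always computed under $P$.

### A penalized model

Allow overspending at unit cost, and allow any $B\in\mathbb R^m$. The payoff is then
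$$\sum_tr_t-\Big\|\Big(\sum_tb_t-B\Big)^+\Big\|_1=\min_{\mu\in K}\Big[F(\mu)-\sum_t\ell_t(\mu)\Big].\tag{2}$$
By the minimax theorem, $\min_KF$ is the best hindsight payoff when actions may lie in the convex hulls of the menus. The *penalized regret* is $\mathbb E[\min F-\text{payoff}]$.

**Lemma 6.**

(a) For $B\ge0$, a policy with penalized regret $R$ yields a feasible policy with regret at most $R+m$.

(b) A feasible policy for budget $B^+$ with regret $R$ has penalized regret at most $R+2m+1$ at budget $B$.

*Proof.* (a) While the intended action exceeds the true stock of some resource $j$, replace it using (A). Each replacement loses at most the intended $b_{t,j}$ and makes that period's use of $j$ zero.

If $j$ ever triggers a replacement, its true total consumption exceeds $B_j-1$. So the intended consumption of $j$ in the triggering periods is at most its intended overspend plus 1. The true reward is therefore at least the payoff minus $m$. The hindsight optimum is at most $\min F$.

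(b) Consumption is nonnegative, so replacing $B$ by $B^+$ shifts all payoffs by the same constant. We may thus assume $B\ge0$. By the Shapley–Folkman lemma, $\min F$ is attained with at most $m+1$ actions outside their menus. Replace those by null actions and repair as in (a). The hindsight optimum is thus at least $\min F-2m-1$. ∎

Our algorithms run in the penalized model and are repaired by part (a). They first cap each budget at $T$. We write $B_t=B-\sum_{s<t}b_s$.

**Lemma 7.**

(a) Given the requests, $\mathbb EF(\mu_{n,B})\le\min F+m^2$.

(b) Suppose that in period $t$ a policy uses a rule with mean point $p_t$, chosen from the past. Then its penalized regret is $\lesssim1+\sum_t\mathbb E\,\mathcal E_P(p_t,T-t,B_t)$.

Part (a) is a standard annealing bound [15]. Part (b) is a smoothed form of compensated coupling [4].

*Proof.* (a) Let $z(\lambda)=\int_Ke^{-\lambda(F-\min F)}$. Shrinking $K$ toward a minimizer and using convexity gives $z(\lambda/s)\ge s^mz(\lambda)$ for $s\in(0,1]$. So $\lambda^mz(\lambda)$ is nondecreasing. Differentiate its logarithm at $\lambda=1/m$.

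(b) Put $\mathrm{sm}(F)=-m\log\int_Ke^{-F/m}\ge\min F$ and $F_t(\mu)=\sum_{s\ge t}\varphi_{A_s}(\mu)+\mu\cdot B_t$. Then $F_t=F_{t+1}+r_t+\ell_t$.

By Jensen's inequality, $\mathrm{sm}(F_t)-r_t-\mathrm{sm}(F_{t+1})$ is at most the mean of $\ell_t$ under the density proportional to $e^{-F_{t+1}/m}$. Since $0\le\mu\cdot b_t\le m$, this density is at most $e$ times the density for $F_{t+1}+\mu\cdot b_t$. The latter defines $\mu_{T-t,B_t}$, and given the past it is independent of the current request and action. So the expected difference is at most $e\,\mathbb E\,\mathcal E_P(p_t,T-t,B_t)$.

Sum over $t$. The payoff equals $\sum_tr_t+\min F_{T+1}$. Shrinking $K$ by the factor $1/(mT)$ toward a minimizer gives $\mathrm{sm}(F_{T+1})\le\min F_{T+1}+1+m^2\log(mT)$. ∎

## 3. The lower bound and Theorem 1

The next proposition extracts one good stationary rule from any good adaptive policy. Let $\mathcal N_k=\{Q\in\mathcal N(P):\chi^2(Q\|P)\le1/k\}$.

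**Proposition 8.** Let $1\le k\le n\le T$ and $B\in\mathbb R^m$. For every policy $\mathcal A$ there is $p\in\mathcal P$ such that
$$k\,\mathcal E_Q(p,n,B)\lesssim1+\mathrm{Reg}(\mathcal A;Q,n,B^+)\qquad\text{for all }Q\in\mathcal N_k.$$

*Proof.* Let $h=\lfloor k/L^4\rfloor$ and $\delta=1/(8(m+2))$. If $h=0$, the claim follows from $H_p\le m+1$.

*Step 1: choose $p$.* Let $X$ consist of the policy's random seed and the first $h$ requests. Under $P$, let $p_t$ be the conditional mean of action $t$ given the seed and the earlier requests. Put
$$\bar p=\frac1h\sum_{t\le h}p_t,\qquad\mathcal L(\mu)=\sum_{t\le h}\ell_t(\mu).$$
Both are functions of $X$.

By Rado's centerpoint theorem, there is $p\in\mathbb R^{m+1}$ such that every closed halfspace containing $p$ contains $\bar p$ with probability at least $1/(m+2)=8\delta$. By separation, $p\in\mathcal P$. Since $H_p(\mu)$ is affine in $p$, for each $\mu$ we have $H_{\bar p}(\mu)\ge H_p(\mu)$ with probability at least $8\delta$.

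The inequality $e^{-x}\le1-x/2$ on $[0,1]$, applied period by period, gives
$$\mathbb E_P\exp\frac{\frac h2H_{\bar p}(\mu)-\mathcal L(\mu)}{m+1}\le1.$$
Put $c=(m+1)\log(1/\delta)$. By Markov's inequality, the event
$$E_\mu=\{\mathcal L(\mu)\ge\tfrac h2H_p(\mu)-c\}$$
has $P$-probability at least $7\delta$.

*Step 2: condition on the hindsight price.* We use an entropy argument familiar from parallel repetition [16]. Draw the requests from $Q$, and let $M$ be $\mu_{n,B}$ rounded to $\mathcal G$. Call $z\in\mathcal G$ *likely* if $\Pr(M=z)\ge e^{-L}$. The unlikely points have total probability at most $1/T$.

Given $M=z$ with $z$ likely, the law of the requests is exchangeable and has relative entropy at most $L$ with respect to $Q^n$. Relative entropy with respect to a product measure is superadditive over blocks. There are at least $\lfloor L^4\rfloor$ disjoint blocks of length $h$, so the first has relative entropy at most $L/\lfloor L^4\rfloor$ with respect to $Q^h$. Also $\mathrm{KL}(Q^h\|P^h)\le h/k\le L^{-4}$, and the seed is independent of the requests and $M$.

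By Pinsker's inequality, the conditional law of $X$ is within total variation distance $L^{-3/2}+L^{-2}\le6\delta$ of its law under $P$. Hence $\Pr_Q(E_z\mid M=z)\ge\delta$.

*Step 3: conclude.* Since $\mathcal L\ge0$, every likely $z$ satisfies
$$\mathbb E_Q[\mathcal L(z)\mid M=z]\ge\delta\big(\tfrac h2H_p(z)-c\big).$$
Average over $z$. The unlikely points and the rounding cost $O(m)$, so
$$h\,\mathcal E_Q(p,n,B)\lesssim1+\mathbb E_Q\mathcal L(\mu_{n,B}).$$
By (2), $\mathcal L(\mu)\le F(\mu)-\text{payoff}$ for every $\mu$. Lemmas 7(a) and 6(b) finish the proof. ∎

**Proof of Theorem 1.** Proposition 8 with $k=n$ and $Q=P$, together with (1), gives $nJ_n\lesssim1+R_{\rm known}$.

Conversely, respond optimally to $\mathbb E\mu_{T-t,B_t}$ in period $t$. This is a smoothed version of randomized LP pricing [17]. By (1) and Lemmas 6(a) and 7(b), its regret is $\lesssim1+\sum_{1\le n<T}J_n\lesssim1+\max_{n\le T}nJ_n$. ∎

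## 4. Tools for learning

Proposition 8 shows that a good rule exists, but a learner must find it from few samples. The empirical loss is accurate only up to a constant factor. We show that such an error amounts to dilating the budget about the rule's own consumption. A fixed point then absorbs the dilation.

For continuous $H:K\to\mathbb R_+$, define
$$\Phi_H(y)=\min_{\mu\in K}[H(\mu)+y\cdot\mu],\qquad\kappa_H(y)=2\Phi_H(y)-\Phi_H(2y).$$
Let $\mu_y$ be any minimizer for $\Phi_H(y)$. Testing each minimizer in the other problem gives
$$H(\mu_y)\le\kappa_H(y)\le H(\mu_{2y}).\tag{3}$$
The function $\kappa_H$ is $4\sqrt m$-Lipschitz. It is nondecreasing along rays from the origin, because $\Phi_H$ is concave.

Call $H$ and $H'$ *$\delta$-comparable* if $H\le4H'+\delta$ and $H'\le4H+\delta$.

**Lemma 9.** Let $H,H'\ge0$ be $\delta$-comparable. Let $\mu$ minimize $H'(\mu)+y\cdot\mu$ to within $\eta$. Then:

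(a) $H(\mu)\le31\kappa_H(8y)+8\eta+10\delta$;

(b) $\kappa_H(y/16)\le2H(\mu)+\eta+\delta$;

(c) $\kappa_H(y)\le8\kappa_{H'}(16y)+3\delta$.

*Proof.* Let $\mu'$ minimize $H(\mu')+sy\cdot\mu'$. Adding the two optimality inequalities gives
$$sH'(\mu)+H(\mu')\le sH'(\mu')+H(\mu)+s\eta.$$
For $s=8$, comparability gives $H(\mu)\le31H(\mu')+8\eta+10\delta$. For $s=1/8$, it gives $H(\mu')\le2H(\mu)+(\eta+\delta)/4$. Now (3) yields (a) and (b). For (c), apply (b) at $16y$ with $\eta=0$, and then use comparability and (3) for $H'$. ∎

**Lemma 10.** Let $b(A)\in[0,1]^m$ have mean $\bar b$ and covariance $S^2$ under $P$, where $S\succeq0$.

(a) For $Q\in\mathcal N(P)$, the corresponding root $S_Q$ satisfies $\|S_Q-S\|\lesssim\sqrt{\chi^2(Q\|P)}$.

(b) With probability at least $1-4m^2e^{-L}$, the empirical versions from $k$ samples satisfy $\|\hat S-S\|\lesssim k^{-1/2}$ and $\hat b=\bar b+Sx+\tilde O(1/k)$ for some $|x|\le L/\sqrt k$.

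(c) For every $v\in\mathbb R^m$, some $Q\in\mathcal N(P)$ has $\chi^2(Q\|P)\le|v|^2$ and $\mathbb E_Qb=\bar b+Sv+\tilde O(|v|^2)$.

*Proof.* Work in an orthonormal basis with $Se_j=\sigma_je_j$. Let $X=b-\bar b$, so $|X|\le\sqrt m$.

First suppose that $S'\succeq0$ satisfies $|(S'^2-S^2)e_j|\le\delta(\sigma_j+\delta)$ for all $j$. Put $U=(S^2+\delta^2I)^{1/2}$, with eigenvalues $u_j$, and define $U'$ likewise. Then
$$(U'+u_jI)(U'-U)e_j=(S'^2-S^2)e_j,$$
so $|(U'-U)e_j|\le\sqrt2\,\delta$. Hence $\|S'-S\|\le4\sqrt m\,\delta$.

(a) With $q=dQ/dP$ and $d=\mathbb E_P[(q-1)X]$, we have $S_Q^2-S^2=\mathbb E_P[(q-1)XX^\top]-dd^\top$. Cauchy–Schwarz verifies the condition above with $\delta^2=m\chi^2$.

(b) Apply Bernstein to each $X_j$ and each $X_iX_j$. Their variances are at most $\sigma_j^2$ and $m\sigma_j^2$. The first family gives the claim about $\hat b$, since $2mL\le L^2$. The two families together verify the condition above with $\delta\lesssim k^{-1/2}$.

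(c) Take $q=1+\sum_jv_jX_j/\sigma_j$, summing over those $j$ with $\sigma_j>2\sqrt m|v|$. Then $|q-1|\le1/2$ and $\chi^2\le|v|^2$. The mean shifts by $Sv$, except in the omitted coordinates, where $Sv$ has norm at most $2\sqrt m|v|^2$. ∎

For $\nu\in K$, the *smoothed rule at price $\nu$* is
$$(r_\nu(A),b_\nu(A))=\arg\max_{(r,b)\in\operatorname{conv}A}\Big[r-\nu\cdot b-\frac{|b|^2}{2T}\Big].$$
By strong concavity, $b_\nu(A)$ is $T$-Lipschitz in $\nu$. Comparing objectives shows that $r_\nu(A)$ is $\tilde O(T)$-Lipschitz. Under $P$, write $p_\nu=(r_\nu,b_\nu)$ for the rule's mean point, $H_\nu$ for its expected loss, and $S_\nu^2$ for the covariance of its consumption. Put $\kappa_\nu=\kappa_{H_\nu}$.

**Lemma 11.** Let $Q\in\mathcal N(P)$, $1\le n\le T$ and $\rho\in\mathbb R^m$. Put
$$W=\rho-\mathbb E_Qb_\nu(A)+S_\nu Z/\sqrt n,\qquad\zeta=1/n+\chi^2(Q\|P).$$
Then
$$\mathcal E_Q(p_\nu,n,n\rho)\lesssim\mathbb E\kappa_\nu(8W)+\zeta,\qquad\mathbb E\kappa_\nu(W/16)\lesssim\mathcal E_Q(p_\nu,n,n\rho)+\zeta.$$

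*Proof.* Let $H'$ be the rule's average loss on the $n$ requests, and let $Y=\rho-\frac1n\sum_ib_\nu(A_i)$. Then $F(\mu)/n=H'(\mu)+Y\cdot\mu+\text{const}$.

Losses are nonnegative, so $\mathbb E_QH'$ lies between $H_\nu/2$ and $3H_\nu/2$. Apply Bernstein on $\mathcal G$ and use the Lipschitz property. With probability at least $1-1/T$, the functions $H_\nu$ and $H'$ are $\tilde O(1/n)$-comparable. By Lemma 7(a), the hindsight price minimizes $F/n$ to within $m^2/n$ in expectation. Lemma 9 now gives both claims with $Y$ in place of $W$. The failure event costs $O(m/T)$.

Zhai's theorem [18, Theorem 1.1] concerns a sum of $n$ i.i.d. centered vectors in $\mathbb R^m$ of norm at most $c$. It states that the sum is within $W_2$ distance $5\sqrt m\,c(1+\log n)$ of the Gaussian with the same covariance. With Lemma 10(a), this couples $Y$ and $W$ so that
$$\mathbb E|Y-W|\lesssim1/n+\sqrt{\chi^2/n}\lesssim\zeta.$$
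Since $\kappa_\nu$ is Lipschitz, the claims follow. ∎

**Lemma 12.** Let $f(p,\rho)=\sup_{\lambda\in\mathcal M(\rho)}\int H_p\,d\lambda$, where each $\mathcal M(\rho)$ is a set of probability measures on $K$. Suppose that $f$ is lower semicontinuous, and that for every $\rho\in\mathbb R^m$ some $p\in\mathcal P$ has $f(p,\rho)\le w$. Then for all $\rho$ and $s>0$ there is $\nu\in K$ with
$$f\big(p_\nu,\ b_\nu+s(\rho-b_\nu)\big)\le w+m/T.$$

*Proof.* On $\mathcal P\times K$, consider the correspondence
$$(p,\nu)\mapsto\{p':f(p',b_\nu+s(\rho-b_\nu))\le w\}\times\{\mathrm{Proj}_K(\nu+b_\nu-b_p)\}.$$
It has nonempty convex values and a closed graph. Kakutani's theorem gives a fixed point $(p,\nu)$. There, $(b_\nu-b_p)\cdot(\mu-\nu)\le0$ for all $\mu\in K$. Therefore
$$H_\nu(\mu)-H_p(\mu)=\big[(r_p-\nu\cdot b_p)-(r_\nu-\nu\cdot b_\nu)\big]+(b_\nu-b_p)\cdot(\mu-\nu)\le\frac m{2T}.\qquad∎$$

## 5. The universal algorithm: proof of Theorem 2

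**Algorithm.** In periods $1$ and $T$, take the null action. In any other period $t$, set
$$n=T-t,\qquad k=\min(t-1,n),\qquad\rho=B_t/n,\qquad\varepsilon=L/\sqrt k.$$
For each $\nu\in\mathcal G$, compute the empirical versions $\hat H_\nu,\hat b_\nu,\hat S_\nu$ from the first $k$ requests. Use the smoothed rule at a price $\nu_t\in\mathcal G$ that minimizes
$$\hat\Gamma(\nu)=\max_{|x|\le\varepsilon}\ \mathbb E_Z\,\kappa_{\hat H_\nu}\Big(2^7\big[\rho-\hat b_\nu+\hat S_\nu(x+Z/\sqrt n)\big]\Big).$$
Here $x$ represents estimation error, and $Z$ represents the randomness of the future.

It suffices to compute $\hat\Gamma$ to accuracy $1/T$. Since $\kappa$ is bounded and Lipschitz, grids for $x$ and $Z$ achieve this with $(2mT)^{O(m)}$ convex programs per period.

**Step 1: the score bounds the loss.** Define
$$\Gamma(\nu)=\max_{|x|\le2\varepsilon}\ \mathbb E_Z\,\kappa_\nu\Big(2^{11}\big[\rho-b_\nu+S_\nu(x+Z/\sqrt n)\big]\Big).$$
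With probability at least $1-1/T$, two statements hold for all $\nu\in\mathcal G$. The functions $\hat H_\nu$ and $H_\nu$ are $\tilde O(1/k)$-comparable, and Lemma 10(b) holds with some $|x_\nu|\le\varepsilon$. On this event, since $n\ge k$, every $|x|\le\varepsilon$ satisfies
$$-\hat b_\nu+\hat S_\nu(x+Z/\sqrt n)=-b_\nu+S_\nu(x-x_\nu+Z/\sqrt n)+\tilde O\big((1+|Z|)/k\big).$$

Apply Lemma 11 with $Q=P$, then Lemma 9(c), and choose $x=x_\nu$. This gives $\mathcal E_P(p_\nu,n,B_t)\lesssim\hat\Gamma(\nu)+1/k$. Lemma 9(c) in the other direction gives $\hat\Gamma(\nu)\lesssim\Gamma(\nu)+1/k$.

Rounding $\nu\in K$ to $\mathcal G$ changes $H_\nu$, $b_\nu$ and $S_\nu^2$ by $\tilde O(1/T)$. It therefore changes $S_\nu$ by $\tilde O(T^{-1/2})$ and $\Gamma$ by $\tilde O(1/k)$. So on the same event,
$$\mathcal E_P(p_{\nu_t},n,B_t)\lesssim\inf_{\nu\in K}\Gamma(\nu)+1/k.\tag{4}$$

**Step 2: some price has a small score.** We claim that $\inf_\nu\Gamma(\nu)\lesssim(1+R_{\rm loc})/k$. Put
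$$s=2^{15},\qquad N=\lceil n/s^2\rceil,\qquad k'=k/(2sL)^2\le N.$$
If $k'<1$, the claim follows from $\Gamma\le m+1$.

Otherwise let $f(p,\rho')=\sup_{Q\in\mathcal N_{k'}}\mathcal E_Q(p,N,N\rho')$. It is a supremum of continuous functions, and hence lower semicontinuous. By Proposition 8, it satisfies the hypothesis of Lemma 12 with $w\lesssim(1+R_{\rm loc})/k$. So there is $\nu$ such that
$$f(p_\nu,\rho')\lesssim(1+R_{\rm loc})/k,\qquad\rho'=b_\nu+s(\rho-b_\nu).$$

Fix $|x|\le2\varepsilon$. Lemma 10(c) gives $Q\in\mathcal N_{k'}$ with $\mathbb E_Qb_\nu(A)=b_\nu-sS_\nu x+\tilde O(1/k)$. Also $N^{-1/2}=sn^{-1/2}+O(1/n)$. The vector $W$ of Lemma 11 for $(Q,N,\rho')$ is therefore
$$W=s\big[\rho-b_\nu+S_\nu(x+Z/\sqrt n)\big]+\tilde O\big((1+|Z|)/k\big).$$
Since $s/16=2^{11}$, the second inequality of Lemma 11 gives $\Gamma(\nu)\lesssim f(p_\nu,\rho')+1/k$. This proves the claim.

**Step 3: sum over periods.** Each failure event costs $O(m/T)$. By Lemmas 6(a) and 7(b), the regret is
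$$\lesssim1+\sum_{1<t<T}\frac{1+R_{\rm loc}}{\min(t-1,T-t)}\lesssim1+R_{\rm loc}.\qquad∎$$

## 6. A controller for one budget: proof of Theorem 3

Let $m=1$. *Posting $\nu$* means taking an action that maximizes $r-\nu b$, with fixed tie-breaking. In a second-price auction this is the usual shaded bid.

The controller uses the same error signal as a PID controller: target spend minus actual spend. It holds its price until the integrated error leaves a noise band, and it randomizes the next price.

**Controller.** Time is divided into epochs. Suppose an epoch starts with $n$ periods and budget $B'$ remaining. If $B'\ge n$, post $0$ until the end. Otherwise, if $B'\le0$ or $n<L^{14}$, post $1$ until the end. In all other cases set $\rho=B'/n$, $[l,u]=[0,1]$ and $G=0$. Repeat the following *phase* until $h=\lceil n/L^{14}\rceil$ periods have passed.

1. If $u-l>1/T$, draw $\nu$ uniformly from the middle third of $[l,u]$. Call this a *search phase*. Otherwise take $\nu=l$ if $G\ge0$, and $\nu=u$ if $G<0$.
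2. Post $\nu$ repeatedly. Starting from zero, accumulate the sum $I$ and the sum of squares $V$ of the errors $\rho-b_t$. Stop when $|I|\ge L^4(\sqrt V+1)$.
3. Add $I$ to $G$. After a search phase, set $u=\nu$ if $I>0$, and $l=\nu$ if $I<0$.

Once less than one unit of budget remains, take the best zero-spend action in every period.

By (A), this last rule earns $\sum\varphi_{A_t}(1)$. By (2), that is within 1 of the payoff of any continuation. So we analyze the controller without the last rule, in the penalized model.

The terminal cases add regret $0$ when $B'\ge n$ or $B'\le0$, and at most $2L^{14}$ otherwise. There are $\lesssim1$ epochs. Fix one, and let $\hat\mu$ minimize the function $F$ of the problem that remains after it. The identity $F_t=F_{t+1}+r_t+\ell_t$ shows that the epoch contributes at most $\sum_{t\in\text{epoch}}\ell_t(\hat\mu)$ to the regret. It suffices to show that this sum has mean $\lesssim1+R_{\rm known}$.

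Let $g_\nu(A)$ be the error at price $\nu$. It is nondecreasing in $\nu$ for every $A$. Put
$$\Delta(\nu)=\mathbb Eg_\nu,\qquad s_j(\nu)=\sqrt{j\,\mathbb Eg_\nu^2}+1.$$
The *detection time* $\tau(\nu)\in(1,\infty]$ is the least real $j$ with $j|\Delta(\nu)|\ge s_j(\nu)$. For $j\ge\tau$ we have $j|\Delta|\ge\sqrt{j/\tau}\,s_j$.

Let $\mu^*$ minimize $D(\mu)+\rho\mu$ on $[0,1]$. Let $K_k$ be the closed convex hull of $\mu^*$ and $\{\nu:\tau(\nu)\ge k\}$.

**Step 1: for $1\le k\le T$, some $p$ has $H_p\lesssim(1+R_{\rm known})/k$ on $K_k$.**

We may assume $k\ge2^{16}$. Put $N=\lfloor k/2^{16}\rfloor$. Apply Lemma 12 to $f(p,\rho')=\mathcal E_P(p,N,N\rho')$, with $w=J_N$ and $s=128$. By Theorem 1 and Lemma 11, the resulting price $\nu_0$ satisfies
$$\mathbb E\,\psi\Big(\frac Z{128\sqrt N}\Big)\lesssim\frac{1+R_{\rm known}}k,\qquad\psi(x)=\kappa_{\nu_0}\big(8[\rho-b_{\nu_0}+S_{\nu_0}x]\big).$$
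By monotonicity along rays, $\psi\ge\psi(x)$ on one of the two half-lines starting at $x$. Since $128\sqrt N\le\sqrt k/2$, that half-line has probability at least $\Pr(Z\ge1)$ when $|x|\le2/\sqrt k$. Hence $\psi(x)\lesssim(1+R_{\rm known})/k$ for all such $x$.

Now suppose $\tau(\nu)\ge k$, and let $\sigma^2$ be the variance of $g_\nu$. Then $|\Delta(\nu)|\le2\sigma/\sqrt k+2/k$. Lemma 10(c) gives $Q\in\mathcal N(P)$ with $\chi^2\le4/k$ and $\mathbb E_Qg_\nu=\tilde O(1/k)$. This mean is a subgradient at $\nu$ of
$$\mathbb E_Q\varphi_A(\mu)+\rho\mu=H'(\mu)+y\mu+\text{const},$$
where $H'$ is the expected loss of the smoothed rule $\nu_0$ under $Q$, and $y=\rho-\mathbb E_Qb_{\nu_0}(A)$. So $\nu$ minimizes this function to within $\tilde O(1/k)$.

The functions $H'$ and $H_{\nu_0}$ are $0$-comparable. By Cauchy–Schwarz, $y=\rho-b_{\nu_0}+S_{\nu_0}x$ with $|x|\le2/\sqrt k$. Lemma 9(a) therefore gives the required bound on $H_{\nu_0}(\nu)$. The same argument with $Q=P$ covers $\mu^*$, and convexity covers $K_k$.

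**Step 2: the phases behave as intended.** Define
$$\mu_-=\sup\{z:\Delta(z)<0,\ \tau(z)\le h\},\qquad\mu_+=\inf\{z:\Delta(z)>0,\ \tau(z)\le h\},$$
with values $0$ and $1$ respectively if the sets are empty. Then $\mu^*\in[\mu_-,\mu_+]$, and interior points of this interval have $\tau>h$. So $[\mu_-,\mu_+]\subseteq K_k$ for all $k\le h$.

By Bernstein, with probability at least $1-1/T$, every step $j$ of every phase satisfies
$$|I-j\Delta|\le L^2s_j,\qquad s_j/L\le\sqrt V+1\le Ls_j.$$
Work on this event. A phase that stops at step $j$ has $|I|\ge L^3s_j$. So $I$ has the sign of $\Delta$, and $\tau\le j\le h$. Hence $[\mu_-,\mu_+]\subseteq[l,u]$ throughout.

At every step of a phase, $|I|\le L^5s_j+1$. It follows that
$$\max(|I|,\ j|\Delta|)\le L^6s_j.\tag{5}$$
So a phase at price $\nu$ lasts at most $L^{12}\min(\tau(\nu),h)$ periods.

**Step 3: with probability $1-O(1/T)$, $\hat\mu$ is within $1/T$ of $[\mu_-,\mu_+]$.**

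We prove the upper bound; the lower bound is symmetric. There is nothing to prove if the set defining $\mu_+$ is empty. Otherwise fix $z\le\mu_++1/T$ in that set, and put $a=h\Delta(z)\ge s_h(z)\ge1$.

Monotonicity gives $\mathbb E(g_\nu-g_z)^2\le|\Delta(\nu)-\Delta(z)|$. With (5), every step of a phase at price $\nu$ therefore satisfies
$$s_j(\nu)\le a+\sqrt a+\sqrt{j|\Delta(\nu)|}\le2a+\sqrt{L^6s_j(\nu)}.$$
So $s_j(\nu)\le2L^6a$ and $|I|\le2L^{12}a$.

There are at most $L-1$ search phases. A later phase that starts with $G<0$ posts $u$. We have $\Delta(u)>0$, because either $u$ was set by a search phase or $u=1\ge z$. So such a phase increases $G$ if it is completed. The total error of the epoch, including an unfinished phase, is thus at least $-2L^{13}a$.

Let $n'=n-h\ge L^{14}h/4$. By Bernstein, with probability at least $1-1/T$, the values of $g_z$ on the remaining $n'$ requests sum to at least $n'a/(2h)>2L^{13}a$. This sum plus the epoch's total error is a subgradient at $z$ of the function that $\hat\mu$ minimizes. It is positive, so $\hat\mu\le z$.

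**Step 4: average over the random price.** The failure events cost $O(1)$. Outside them, convexity gives
$$\ell_t(\hat\mu)\le\ell_t(\mu_-)+\ell_t(\mu_+)+1/T.$$
Outside search phases the right side is at most $3/T$, because $u-l\le1/T$.

For almost every $\nu$, posting $\nu$ has expected loss $d_\nu(\mu)=D(\mu)-D(\nu)-D'(\nu)(\mu-\nu)$. This expression is unchanged if $D$ is replaced by any $H_p$. If $H_p\le w$ on an interval $[c,c']$ containing $\mu$, integration by parts gives
$$\int_c^{c'}d_\nu(\mu)\,d\nu=(c'-c)H_p(\mu)+(c'-\mu)H_p(c')+(\mu-c)H_p(c)-2\int_c^{c'}H_p\le2w(c'-c).$$

Condition on the start of a search phase. By Step 2, its expected loss is
$$\lesssim\sum_{k\in\{1,2,4,\dots\},\ k\le h}\ \frac k{u-l}\int_{K_k\cap[l,u]}\big(d_\nu(\mu_-)+d_\nu(\mu_+)\big)\,d\nu.$$
By Step 1 and the preceding display, each term is $\lesssim1+R_{\rm known}$. Summing over $k$, search phases and epochs proves the theorem. ∎

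## 7. Two resources: proof of Theorem 4

The example has two nearby prices that call for opposite decisions. Over short horizons, each is rarely the hindsight price. Over a long horizon one of them is, and a learner must act before it knows which.

Let $\theta=T^{-1/12}$ and $\epsilon=\theta^4$. Use the coordinates $w=(u,v)=2\mu-(1,1)\in[-1,1]^2$, and set
$$g(w)=(|u|+\theta|v|-\theta)^+,\qquad f(w)=\epsilon|u|+g(w).$$
For $\xi\in\{\pm1\}^2$, let
$$\varphi_\xi(\mu)=\frac34-\frac{\mu_1+\mu_2}4+\frac{f(w)-\xi\cdot w}{40}.$$
This is a maximum of affine functions $r-\mu\cdot b$, each with $b\in[0.1,0.4]^2$ and with values in $[1/8,7/8]$ on $K$. Take these pairs $(r,b)$ as the menu. Add the null action, and close the menu under subtracting $b_j$ from $r$ and setting $b_j$ to zero. Then (A) holds, and $\varphi_\xi$ is unchanged on $K$.

Let $P$ make $\xi$ uniform, and let $dQ_\pm/dP=1\pm4\epsilon\xi_1$. Under each of these laws, $D$ equals $f/40$ plus an affine function. With $\bar\xi$ the sample mean,
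$$\frac{40F}n=f(w)-y\cdot w+\text{const},\qquad y=\bar\xi-20\big(B/n-(\tfrac14,\tfrac14)\big).$$
Let $w$ be the hindsight price, and let $\eta$ be its suboptimality for this objective. By Lemma 7(a), $\mathbb E\eta=O(1/n)$.

Put $\delta=L/\sqrt n$. With probability at least $1-1/T$ we have $\|y-\mathbb Ey\|_\infty\le\delta$. We work on this event. Its complement contributes $O(1/T)$ to the expectations below.

### Known distribution

By Theorem 1, it suffices to find, for each $n$ and $B$, an affine minorant $a$ of $f$ with $n\,\mathbb E[f(w)-a(w)]\lesssim\theta^{-2}$. If $\delta>\theta/10$, then $n\lesssim\theta^{-2}$ and we take $a=0$. So assume $\delta\le\theta/10$. By reflecting coordinates, assume $\mathbb Ey\ge0$. We treat the two terms of $f$ separately.

*The term $g$.* If $\mathbb Ey_1\le1-\theta/5$, moving $u$ toward $0$ by $g(w)$ shows that $g(w)\le10\eta/\theta$. We use the minorant $0$.

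Otherwise $y_1-\epsilon\ge1/2$, and we use the minorant $u+\theta v-\theta$. With $d=(\theta-\theta|v|-u)^+\ge u^-$, we have
$$g(w)-(u+\theta v-\theta)\le3d+2\theta v^-.$$
Increasing $u$ by $d$ does not increase $g$, so $d\le2\eta$.

If $v<0$, move to $(u+c,0)$, where $c=\min(\theta|v|,1-u)$. This lowers $g$ by at least $\theta|v|-c$. It lowers the rest of the objective by at least $c/2-\theta|v|/10$. Hence $\theta v^-\le3\eta$. In both cases, $g$ contributes $O(1/\theta)$ to $n\,\mathbb E[f-a]$.

*The term $\epsilon|u|$.* We use the minorant $\epsilon u$, so we must bound $n\epsilon\,\mathbb Eu^-$. Note that $y_1\ge-\delta$. If $\delta\le\epsilon/2$, setting a negative $u$ to zero shows that $\epsilon u^-\le2\eta$, which suffices.

Otherwise $n\lesssim\epsilon^{-2}$. For $u<0$, comparison with the points $(0,\pm1)$ gives
$$\eta\ge g(w)+|y_2|(1-|v|)-\delta|u|.$$
Also $|u|\le g(w)+\theta(1-|v|)$. So $u^-\le2\theta+2\eta$ always, and $\epsilon u^-\le2\delta u^-\le2\eta$ when $|y_2|\ge2\theta\delta$.

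The atoms of $\bar\xi_2$ are $2/n$ apart and have mass at most $n^{-1/2}$. Thus $\Pr(|y_2|<2\theta\delta)\lesssim\theta$, and
$$n\epsilon\,\mathbb Eu^-\lesssim1+n\epsilon\theta^2\lesssim\theta^{-2}.$$
This proves $R_{\rm known}(Q_\pm,T)\lesssim\theta^{-2}=T^{1/6}$.

### Unknown distribution

Take $n=T$ and $B=(T/4,T/4)$. For large $T$ we have $\delta\le\theta\epsilon$. Under $Q_+$, it follows that $y_1\in[3\epsilon,5\epsilon]$ and $|y_2|\le\theta\epsilon$.

The objective is at most $-2\epsilon\theta$ at $(\theta,0)$, and at least $-5\epsilon|u|-\epsilon\theta$ at $w$. Hence $5\epsilon|u|\ge\epsilon\theta-\eta$, and $\mathbb E|u|\ge\theta/6$.

Under the equal mixture of the hindsight prices for $Q_+$ and $Q_-$, symmetry gives $\mathbb Eu=0$. The Jensen gap of $D$ under this mixture is therefore at least $\epsilon\theta/240$. By (1), every $p$ has $\max_\pm\mathcal E_{Q_\pm}(p,T,B)\ge\epsilon\theta/240$.

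Apply Proposition 8 with $k=1/(16\epsilon^2)$. Every policy has regret $\gtrsim\theta/\epsilon=T^{1/4}$ under $Q_+$ or $Q_-$. ∎

## 8. Explicit rates: proof of Corollary 5

We first bound the regret using only the fluid problem. Call $\mu$ a *fluid price at $\rho$* if it minimizes $D(\mu)+\rho\cdot\mu$ on $K$. Define
$$\omega(\delta)=\sup_\rho\ \min_{p\in\mathcal P}\ \sup\{H_p(\mu):\mu\text{ is a fluid price at some }\rho'\text{ with }|\rho'-\rho|<\delta\}.$$

**Proposition 13.** For every $P$, the algorithm of Theorem 2 has regret $\lesssim1+\sum_{k\le T}\omega\big(2^{14}L\sqrt{m/k}\big)$.

*Proof.* The inner supremum is lower semicontinuous in $(p,\rho)$, because the ball is open. Apply Lemma 12 to it with $s=2^{12}$ and $\delta=2^{14}L\sqrt{m/k}$. This gives a price $\nu$.

Except with probability $1/T$, we have $|Z|\le L$. In that case (3) bounds the integrand of $\Gamma(\nu)$ by $H_\nu(\mu)$, where $\mu$ is a fluid price at a point within $3\cdot2^{12}\sqrt m\,\varepsilon<\delta$ of $b_\nu+s(\rho-b_\nu)$. So $\Gamma(\nu)\le\omega(\delta)+O(m/T)$. Now use (4) and Lemmas 6(a) and 7(b). ∎

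For Corollary 5, it remains to show that $\omega(\delta)=O_P(\delta^{1+\alpha})$ for small $\delta$. Let $z_i$ be the accepted size-weighted mass of type $i$. The fluid primal problem maximizes the separable concave function
$$\sum_i\int_0^{z_i}v_i-\sum_ju_j^+\qquad\text{subject to}\qquad\sum_iz_ia_i-u=\rho,$$
with $z$ in a box.

Fix an optimum $(z,u)$ at $\rho$. We claim that at each $\rho'$ there is an optimum with $\|z'-z\|_\infty\le C|\rho'-\rho|$, where $C$ depends only on the $a_i$.

Take any optimum $(z',u')$ at $\rho'$. Decompose $(z'-z,u'-u,\rho'-\rho)$ into sign-conforming circuits of the constraint matrix. Let $e$ be the sum of those circuits whose $\rho$-part is zero. By separable concavity, adding $e$ to the first optimum and subtracting it from the second does not lower their total value. So both remain optimal. There are finitely many circuit directions, so the remaining circuits have total size $O(|\rho'-\rho|)$. This proves the claim.

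Following the idea of [9, 10], move each $z_i$ to an endpoint of a piece of $v_i$ if one lies within $C\delta$ of it. For small $\delta$ there is at most one such endpoint. Call the result $z^\circ$, and let $p$ be the mean point of the corresponding threshold rule.

Let $\mu$ be a fluid price at $\rho'$, where $|\rho'-\rho|<\delta$, and let $z'$ be the nearby optimum. Complementary slackness gives
$$H_p(\mu)=\sum_i\int_{z_i^\circ}^{z_i'}\big(v_i(x)-a_i\cdot\mu\big)\,dx.$$
If $z'_i\ne z^\circ_i$, then $z_i'$ is interior to a piece, and the interval of integration lies in that piece. Thus $v_i(z_i')=a_i\cdot\mu$, and the integral is $O(\delta^{1+\alpha})$.

Proposition 13 and the bound $\sum_{k\le T}k^{-(1+\alpha)/2}\lesssim T^{(1-\alpha)/2}$ complete the proof. ∎
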